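\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\pagestyle{plain}
\title{Reversed Hardy-Littlewood-Sobolev inequality for convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For nonnegative $u,v\in L^1(\R^n)$ with given integrals, we minimize
\[
\int_{\R^n}\int_{\R^n}\psi\big(u(x)v(y)|x-y|^{2n}\big)\frac{dx\,dy}{|x-y|^{2n}}.
\]
The sharp reversed Hardy-Littlewood-Sobolev inequality of Dou and Zhu says that multiples of $(1+|x|^2)^{-n}$ are minimizers when $\psi(s)=s^r$, $r>1$. We prove that for $n=2$ they are minimizers for every convex $\psi$, and that this is false for $n=1$. In every dimension they are minimizers whenever $s\psi'(s)$ is convex. The planar result comes from a sharp truncated inequality, valid for all $n\ge2$, which is proved by means of an obstacle problem.
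\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha>n\ge1$ and $p=2n/(n+\alpha)$. The sharp reversed Hardy-Littlewood-Sobolev (HLS) inequality of Dou and Zhu \cite{DZ} asserts that, for nonnegative $f,g\in L^p(\R^n)$,
\begin{equation}\label{DZ}
\int_{\R^n}\int_{\R^n}f(x)|x-y|^{\alpha-n}g(y)\,dx\,dy\ge N^*(n,\alpha)\|f\|_{L^p}\|g\|_{L^p},
\end{equation}
where
\[
N^*(n,\alpha)=\pi^{(n-\alpha)/2}\frac{\Gamma(\alpha/2)}{\Gamma((n+\alpha)/2)}\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{-\alpha/n}.
\]
For $0<\alpha<n$ the opposite inequality is Lieb's sharp HLS inequality \cite{Lieb}. The limit $\alpha\to n$ is the logarithmic HLS inequality of Carlen and Loss \cite{CL2} and Beckner \cite{B1}.

Other proofs of \eqref{DZ} were given by Beckner \cite{B2} and by Ng\^o and Nguyen \cite{NN}, who also obtained extremal functions for unequal exponents. Haddad and Ludwig \cite{HL} found an affine invariant strengthening. Versions with further norms or with weights can be found in \cite{CDDFH,GPX,HT}. These results all concern homogeneous expressions in $f$ and $g$. In this paper we show that the inequalities \eqref{DZ}, for all $\alpha$ at once, are consequences of sharp inequalities in which the power is replaced by a convex function.

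For nonnegative $u,v\in L^1(\R^n)$ and $\psi:[0,\infty)\to\R$, define
\[
J_\psi(u,v)=\int_{\R^n}\int_{\R^n}\psi\big(u(x)v(y)|x-y|^{2n}\big)\frac{dx\,dy}{|x-y|^{2n}},\qquad M=\|u\|_{L^1}\|v\|_{L^1}.
\]
We always assume $M>0$. Put
\[
N_\psi(M)=c_n\int_{\R^n}\psi\Big(\frac{M}{c_n^2(1+|y|^2)^n}\Big)dy,\qquad
c_n=\int_{\R^n}\frac{dy}{(1+|y|^2)^n}=\pi^{n/2}\frac{\Gamma(n/2)}{\Gamma(n)}.
\]
With $u=f^p$, $v=g^p$ and $\psi(s)=s^{(n+\alpha)/2n}$, inequality \eqref{DZ} reads exactly
\begin{equation}\label{main}
J_\psi(u,v)\ge N_\psi(M).
\end{equation}
Lieb's inequality is \eqref{main} for $\psi(s)=-s^r$, $\frac12<r<1$, and the logarithmic HLS inequality is \eqref{main} for $\psi(s)=s\log s$.

We call $\psi$ \emph{admissible} if it is continuous and convex on $[0,\infty)$, $\psi(0)=0$, and $\int_0^1|\psi(s)|s^{-3/2}ds<\infty$. The last condition just says that $N_\psi(M)$ is finite. Our main result is the following.

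\begin{thm}\label{thm1}
Let $\psi$ be admissible. Assume that either
\begin{enumerate}
\item[(a)] $n=2$, or
\item[(b)] $n\ge1$, $\psi\in C^1(0,\infty)$, and $s\psi'(s)$ is convex.
\end{enumerate}
Then, for all nonnegative $u,v\in L^1(\R^n)$, the integral $J_\psi(u,v)$ is well defined in $(-\infty,\infty]$ and \eqref{main} holds. Equality holds for
\begin{equation}\label{bubble}
u(x)=\frac{a}{(|x-x_0|^2+d^2)^n},\qquad v(x)=\frac{b}{(|x-x_0|^2+d^2)^n},
\end{equation}
where $a,b,d>0$ and $x_0\in\R^n$. There are no other extremal functions if $\psi$ is strictly convex in case {\rm(a)}, or if $s\psi'(s)$ is strictly convex in case {\rm(b)}.

For $n=1$, there is a smooth admissible $\psi$ for which \eqref{main} fails.
\end{thm}

For each of the three types of $\psi$ listed above, $s\psi'(s)$ is strictly convex. Thus case (b) contains \eqref{DZ}, with its extremal functions, for every $n$ and $\alpha$. Case (a) says that, with respect to the conformally invariant measure $|x-y|^{-4}dx\,dy$, the function $u(x)v(y)|x-y|^4$ majorizes the corresponding function for \eqref{bubble}.

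The extreme convex functions are $(s-\tau)_+$, and they do not satisfy (b). For them we prove the following inequality. Here $\omega_n$ is the volume of the unit ball of $\R^n$.

\begin{thm}\label{thm2}
Let $n\ge2$ and $\tau>0$. For all nonnegative $u,v\in L^1(\R^n)$,
\begin{equation}\label{trunc}
\int_{\R^n}\int_{\R^n}\Big(u(x)v(y)-\frac{\tau}{|x-y|^{2n}}\Big)_+dx\,dy\ge\big(\sqrt M-\omega_n\sqrt\tau\big)_+^2 .
\end{equation}
For no $n$ can $\omega_n$ be replaced by a smaller constant independent of $u,v$. For $n=2$, the functions \eqref{bubble} give equality for every $\tau$.
\end{thm}

We believe that \eqref{main} holds for every admissible $\psi$ when $n\ge3$, but we do not prove this. For $\psi(s)=(s-\tau)_+$, Theorem \ref{thm2} gives it up to an error $o(\sqrt\tau)$ as $\tau\to0$. The first part of the next corollary gives it for nonnegative $\psi$, up to an absolute factor in $M$. The second part relates the deficits of the classical inequalities to each other.

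\begin{cor}\label{cor}
Let $n\ge1$ and let $u,v\in L^1(\R^n)$ be nonnegative.

{\rm(i)} For every admissible $\psi\ge0$, we have $J_\psi(u,v)\ge N_\psi\big((1-e^{-1})M\big)$.

{\rm(ii)} Put $D(1)=J_{s\log s}(u,v)-N_{s\log s}(M)$ and
\[
D(r)=\frac{J_{s^r}(u,v)-N_{s^r}(M)}{r^2(r-1)}\qquad(r>\tfrac12,\ r\ne1).
\]
Then $D:(\frac12,\infty)\to[0,\infty]$ is logarithmically convex.
\end{cor}

For example, $D(r)D(2-r)\ge D(1)^2$ for $1<r<\frac32$. This adds a remainder term to \eqref{DZ}.

\smallskip

Let us describe the proofs. The passage from powers to convex functions is modelled on the results of Lieb and Solovej \cite{LS} for coherent states and of Kulikov \cite{Ku} for Bergman spaces, although the methods here are different. Case (b) combines two known devices. One is a layer cake reduction to Riesz's rearrangement inequality, as in Almgren and Lieb \cite{AL}. The other is the method of competing symmetries of Carlen and Loss \cite{CL1}. The reduction needs the convexity of $s\psi'(s)$. Since this argument also works for $n=1$, it cannot cover all convex functions.

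The proof of Theorem \ref{thm2} uses no rearrangement. For each $x$ we remove from $v$ a fixed amount of mass around $x$, selected by an obstacle problem. The removed regions are regularized versions of the mean value sets of Caffarelli \cite{Ca} and Blank and Hao \cite{BH}. The main point is an $L^2$ estimate for the mixed derivatives of the solution in $x$ and $y$. Together with a Korn inequality, it bounds the integral of $|x-y|^{-2n}$ over the remaining pairs with the exact constant. Our use of the Korn inequality is in the spirit of the translation method for bounding polarization tensors \cite{Mi}.

Section 2 contains the proof of Theorem \ref{thm2}. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 3.

\section{The truncated inequality}
Throughout the paper,
\[
h_\tau(s)=(s-\tau)_+,\qquad U(x)=c_n^{-1}(1+|x|^2)^{-n}.
\]
The left side of \eqref{trunc} is $J_{h_\tau}(u,v)$.

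\subsection{Some basic facts}
A M\"obius transformation $\gamma$ satisfies
\[
|\gamma(x)-\gamma(y)|^{2n}=|\det\gamma'(x)|\,|\det\gamma'(y)|\,|x-y|^{2n}.
\]
Hence $J_\psi$ and $M$ do not change when $u,v$ are replaced by $u^\gamma=|\det\gamma'|\,u\circ\gamma$ and $v^\gamma$. Similarly, let $\mathcal S:\R^n\to\Sp^n$ be the inverse stereographic projection, and write $u=(\frac2{1+|x|^2})^nF\circ\mathcal S$ and $v=(\frac2{1+|x|^2})^nG\circ\mathcal S$. Then $\int F=\int u$, $\int G=\int v$, and
\begin{equation}\label{sphere}
J_\psi(u,v)=\int_{\Sp^n}\int_{\Sp^n}\psi\big(F(\xi)G(\zeta)|\xi-\zeta|^{2n}\big)\frac{dS_\xi\,dS_\zeta}{|\xi-\zeta|^{2n}}.
\end{equation}

\begin{lm}\label{lm-bubble}
For the functions \eqref{bubble}, $J_\psi(u,v)=N_\psi(M)$.
\end{lm}
\begin{proof}
By invariance we may take $x_0=0$ and $d=1$. Then $F,G$ are constants with $FG=M/|\Sp^n|^2$, where $|\Sp^n|=2^nc_n$. The integral over $\zeta$ in \eqref{sphere} is independent of $\xi$. For $\xi=\mathcal S(\infty)$ and $\zeta=\mathcal S(y)$, we have $|\xi-\zeta|^2=4/(1+|y|^2)$ and $|\xi-\zeta|^{-2n}dS_\zeta=2^{-n}dy$. The formula follows.
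\end{proof}

We work on the torus $\T=\R^n/(L\mathbb Z)^n$, which lets us treat $n=2$ and $n\ge3$ together. The next two lemmas are classical, and we include their short proofs.

\begin{lm}[Obstacle problem]\label{lm-obs}
Let $q\in L^\infty(\T)$ with $\int_\T q<0$. There are a nonnegative $w\in H^1(\T)$ and $\mu\in L^\infty(\T)$ such that
\[
-\Delta w=q+\mu,\qquad 0\le\mu\le-q\,\one_{\{w=0\}}.
\]
\end{lm}
\begin{proof}
If $w\ge0$ has mean value $\bar w$, the Poincar\'e inequality gives
\[
\frac12\int_\T|\nabla w|^2-\int_\T qw\ge\frac12\|\nabla w\|_{L^2}^2-C\|\nabla w\|_{L^2}+\bar w\,\Big|\int_\T q\Big|.
\]
So the left side has a minimizer $w$ among nonnegative functions in $H^1(\T)$. It satisfies $\int\nabla w\cdot\nabla(\tilde w-w)\ge\int q(\tilde w-w)$ for all nonnegative $\tilde w\in H^1(\T)$.

Let $\zeta\ge0$ be smooth. The choice $\tilde w=w+\zeta$ gives $-\Delta w\ge q$. The choice $\tilde w=w-\min(w,\varepsilon\zeta)$ gives
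\[
\int_{\{w>\varepsilon\zeta\}}\nabla w\cdot\nabla\zeta\le\int_\T q\min(w/\varepsilon,\zeta).
\]
Let $\varepsilon\to0$. Since $\nabla w=0$ a.e.\ on $\{w=0\}$, we obtain $-\Delta w\le q\one_{\{w>0\}}$. Now take $\mu=-\Delta w-q$.
\end{proof}

For an $n\times n$ matrix $B$, let $|B|$ be its Hilbert-Schmidt norm and let
\[
B^\circ=\tfrac12(B+B^T)-\tfrac1n(\operatorname{tr}B)I.
\]

\begin{lm}[Korn inequality]\label{lm-korn}
For $n\ge2$ and $Z\in H^1(\T;\R^n)$,
\[
\int_\T|(\nabla Z)^\circ|^2\le\frac{n-1}n\int_\T|\nabla Z|^2.
\]
\end{lm}
\begin{proof}
We have $|B^\circ|^2=\frac12|B|^2+\frac12\operatorname{tr}(B^2)-\frac1n(\operatorname{tr}B)^2$. By Fourier series,
\[
\int_\T\operatorname{tr}\big((\nabla Z)^2\big)=\int_\T(\operatorname{div}Z)^2\le\int_\T|\nabla Z|^2.
\]
The lemma follows because $\frac12-\frac1n\ge0$.
\end{proof}

\subsection{A family of contact sets}
Let $\phi\in C^\infty(\T)$ be nonnegative with $\int_\T\phi=1$. Let $\Phi\in C^\infty(\T)$ solve
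\[
-\Delta\Phi=\phi-L^{-n}.
\]
Theorem \ref{thm2} rests on the following proposition.

\begin{prop}\label{prop-set}
Let $n\ge2$, let $v\in L^\infty(\T)$ be nonnegative, and let $0<\eta<m=\int_\T v$. There is a measurable set $E\subset\T\times\T$ such that
\begin{equation}\label{E1}
\int_\T\one_E(x,y)v(y)\,dy\ge m-\eta\qquad\text{for a.e. }x\in\T,
\end{equation}
and
\begin{equation}\label{E2}
\iint_E|(\nabla^2\Phi)^\circ(y-x)|^2\,dx\,dy\le\frac{n-1}n\Big(\frac m\eta-1\Big).
\end{equation}
\end{prop}

\begin{proof}
For $x\in\T$, apply Lemma \ref{lm-obs} to
\[
q_x(y)=\eta\phi(y-x)-v(y),
\]
and call the resulting functions $w_x$ and $\mu_x$. Since $-q_x\le v$ and $\int_\T\Delta w_x=0$,
\begin{equation}\label{mu}
0\le\mu_x\le v\,\one_{\{w_x=0\}},\qquad\int_\T\mu_x=m-\eta.
\end{equation}
Define the vector fields
\[
W(x,y)=\nabla w_x(y),\qquad K(x,y)=\eta(\nabla\Phi)(y-x),\qquad Z=K-W.
\]
For each $x$ we have
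\begin{equation}\label{divZ}
-\operatorname{div}_yZ=v-\mu_x-\eta L^{-n}\le v-\eta L^{-n}.
\end{equation}

\emph{Step 1. Dependence on $x$.} Since $\mu_xw_x=0$ and all these functions are nonnegative, $(\mu_x-\mu_{x'})(w_x-w_{x'})\le0$ for $x,x'\in\T$. Therefore
\begin{equation}\label{mono}
\begin{split}
\int_\T|W(x,y)&-W(x',y)|^2dy\le\int_\T(q_x-q_{x'})(w_x-w_{x'})\,dy\\
&=\int_\T\big(K(x,y)-K(x',y)\big)\cdot\big(W(x,y)-W(x',y)\big)dy.
\end{split}
\end{equation}
As $K$ is smooth, the map $x\mapsto W(x,\cdot)$ is Lipschitz from $\T$ to $L^2(\T;\R^n)$. So $W$ has a jointly measurable representative, and its weak derivative $\nabla_xW$ lies in $L^2(\T\times\T)$.

In \eqref{mono} take $x'=x+te_j$, divide by $t^2$, integrate in $x$, and let $t\to0$. The difference quotients converge strongly in $L^2(\T\times\T)$. Summing over $j$ gives $\iint|\nabla_xW|^2\le\iint\nabla_xK\cdot\nabla_xW$, that is,
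\begin{equation}\label{orth}
\iint\nabla_xW\cdot\nabla_xZ\,dx\,dy\ge0.
\end{equation}

\emph{Step 2. The energy estimate.} Note that $-\Delta_xK=\eta\nabla_y[\phi(y-x)]$. Using \eqref{orth}, integration by parts in $x$, and then \eqref{divZ} with $\phi\ge0$, we obtain
\begin{equation}\label{energy}
\begin{split}
\iint|\nabla_xZ|^2&\le\iint\nabla_xK\cdot\nabla_xZ=\eta\iint\nabla_y[\phi(y-x)]\cdot Z\\
&\le\eta\iint\phi(y-x)\big(v(y)-\eta L^{-n}\big)\,dy\,dx=\eta(m-\eta).
\end{split}
\end{equation}

\emph{Step 3. The set $E$.} Let $E=\{(x,y):W(x,y)=0\}$. Since $\nabla w_x=0$ a.e.\ on $\{w_x=0\}$, property \eqref{E1} follows from \eqref{mu}.

For a.e.\ $y$, the field $W(\cdot,y)$ belongs to $H^1(\T;\R^n)$, so its gradient vanishes a.e.\ on its zero set. Hence
\[
\nabla_xZ=\nabla_xK=-\eta(\nabla^2\Phi)(y-x)\qquad\text{a.e. on }E.
\]
Apply Lemma \ref{lm-korn} to $Z(\cdot,y)$ and integrate in $y$. By \eqref{energy},
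\[
\eta^2\iint_E|(\nabla^2\Phi)^\circ(y-x)|^2\le\iint|(\nabla_xZ)^\circ|^2\le\frac{n-1}n\,\eta(m-\eta).
\]
This is \eqref{E2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By monotone convergence, we may assume that $u,v$ are bounded and supported in a ball $B_R$. Put $m'=\int u$ and $m=\int v$. We may also assume $\sqrt{mm'}>\omega_n\sqrt\tau$, so that
\[
\eta:=\omega_n\sqrt{\tau m/m'}<m.
\]
Fix $\varepsilon\in(0,R)$ and a smooth radial $\phi\ge0$ with integral one, supported in $B_\varepsilon$. For large $L$, regard $u,v,\phi$ as functions on $\T$.

Let $\mathcal G$ be the fundamental solution of $-\Delta$ on $\R^n$. For $z\neq0$,
\[
\nabla^2\mathcal G(z)=\frac1{n\omega_n|z|^n}\Big(n\frac{z\otimes z}{|z|^2}-I\Big),\qquad
|(\nabla^2\mathcal G)^\circ(z)|^2=\frac{n-1}{n\omega_n^2}|z|^{-2n}.
\]
Let $\mathcal G_L$ be the Green function of $\T$, so that $-\Delta\mathcal G_L=\delta_0-L^{-n}$ and we can take $\Phi=\mathcal G_L*\phi$. The difference $\mathcal G_1-\mathcal G$ is smooth near the origin. By scaling, $\nabla^2(\mathcal G_L-\mathcal G)=O(L^{-n})$ on bounded sets. Moreover $\mathcal G*\phi=\mathcal G$ outside $B_\varepsilon$, by the mean value property. Thus, as $L\to\infty$,
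\begin{equation}\label{kernel}
|(\nabla^2\Phi)^\circ(z)|^2=(1+o(1))\frac{n-1}{n\omega_n^2}|z|^{-2n}\quad\text{uniformly for }\varepsilon<|z|\le2R.
\end{equation}

Take $E$ from Proposition \ref{prop-set}, and let
\[
E'=\{(x,y)\in E:\ x,y\in B_R,\ |x-y|>\varepsilon\}.
\]
From \eqref{E1}, \eqref{E2} and \eqref{kernel},
\begin{align*}
J_{h_\tau}(u,v)&\ge\iint_{E'}\Big(u(x)v(y)-\frac\tau{|x-y|^{2n}}\Big)dx\,dy\\
&\ge m'(m-\eta)-\iint_{|x-y|\le\varepsilon}u(x)v(y)\,dx\,dy-(1+o(1))\,\tau\omega_n^2\Big(\frac m\eta-1\Big).
\end{align*}
Let $L\to\infty$ and then $\varepsilon\to0$. By the choice of $\eta$, the right side tends to $(\sqrt{mm'}-\omega_n\sqrt\tau)^2$. This proves \eqref{trunc}.

If $n=2$, then $c_2=\omega_2=\pi$ and
\begin{equation}\label{plane}
N_{h_\tau}(M)=\pi^2\int_0^\infty\Big(\frac M{\pi^2(1+t)^2}-\tau\Big)_+dt=\big(\sqrt M-\pi\sqrt\tau\big)_+^2.
\end{equation}
By Lemma \ref{lm-bubble}, the functions \eqref{bubble} give equality.

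For general $n$, we use Lemma \ref{lm-bubble} and substitute $y=\rho z$ with $\rho^{-n}=c_n\sqrt\tau$. As $\tau\to0$,
\[
1-J_{h_\tau}(U,U)=\sqrt\tau\int_{\R^n}\min\{(\rho^{-2}+|z|^2)^{-n},1\}\,dz=(2\omega_n+o(1))\sqrt\tau.
\]
If \eqref{trunc} held with a constant $\omega$ in place of $\omega_n$ for one $\tau$, it would hold for every $\tau$ by homogeneity. The left side above would then be at most $2\omega\sqrt\tau$, so $\omega\ge\omega_n$. \qed

\section{Sharp inequalities and classification of extremal functions}

\subsection{A rearrangement argument}
In case (b) the role of $h_\tau$ is played by
\[
k_\tau(s)=\int_0^sh_\tau(t)\frac{dt}t=\Big(s-\tau-\tau\log\frac s\tau\Big)\one_{\{s>\tau\}}.
\]
This function is convex and $1$-Lipschitz, and $0\le k_\tau(s)\le h_\tau(s)\le s$.

Let $u^*$ be the symmetric decreasing rearrangement of $u$. We use the theorem of Carlen and Loss \cite{CL1} in the following form, which is \cite[Theorem 4.6]{LL} applied to $\sqrt u\in L^2(\R^n)$.

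\begin{lm}[Competing symmetries]\label{lm-CL}
There is a M\"obius transformation $\gamma$, depending only on $n$, with the following property. For every nonnegative $u\in L^1(\R^n)$, the sequence $u_0=u$, $u_{j+1}=(u_j^\gamma)^*$ converges in $L^1(\R^n)$ to $\|u\|_{L^1}U$.
\end{lm}

\begin{prop}\label{prop-k}
For $n\ge1$, $\tau>0$ and nonnegative $u,v\in L^1(\R^n)$,
\[
J_{k_\tau}(u,v)\ge N_{k_\tau}(M).
\]
\end{prop}
\begin{proof}
For $A,B\ge0$ and $t>0$, the set $\{(a,b)\in(0,A)\times(0,B):abt>\tau\}$ has area $k_\tau(ABt)/t$. Taking $A=u(x)$, $B=v(y)$ and $t=|x-y|^{2n}$, we get
\[
M-J_{k_\tau}(u,v)=\int_0^\infty\!\!\int_0^\infty\Big(\iint\one_{\{u(x)>a\}}\one_{\{|x-y|^{2n}\le\tau/(ab)\}}\one_{\{v(y)>b\}}\,dx\,dy\Big)da\,db.
\]
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the inner integral does not decrease when $u,v$ are replaced by $u^*,v^*$. Hence $J_{k_\tau}(u^*,v^*)\le J_{k_\tau}(u,v)$.

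Let $u_j,v_j$ be the sequences of Lemma \ref{lm-CL}. By the last inequality and conformal invariance, $J_{k_\tau}(u_j,v_j)$ is nonincreasing in $j$. Since $k_\tau$ is $1$-Lipschitz,
\[
|J_{k_\tau}(u,v)-J_{k_\tau}(\tilde u,\tilde v)|\le\iint|u(x)v(y)-\tilde u(x)\tilde v(y)|\,dx\,dy.
\]
So $J_{k_\tau}(u_j,v_j)$ converges to $J_{k_\tau}(\|u\|_{L^1}U,\|v\|_{L^1}U)=N_{k_\tau}(M)$.
\end{proof}

\subsection{The sharp inequality}\label{sub-sharp}
Let $\chi$ be continuous and convex on $[0,\infty)$, with $\chi(0)=0$ and right derivative $\chi'$. For $t>0$,
\[
\chi'(t)=\chi'(1)+\int_{(1,\infty)}\one_{\{\tau\le t\}}\,d\chi'(\tau)-\int_{(0,1]}\one_{\{\tau>t\}}\,d\chi'(\tau).
\]
Integration over $t\in(0,s)$ gives
\begin{equation}\label{repchi}
\chi(s)=\chi'(1)s+\int_{(1,\infty)}h_\tau(s)\,d\chi'(\tau)-\int_{(0,1]}\big(s-h_\tau(s)\big)d\chi'(\tau).
\end{equation}
In case (a) we apply this to $\chi=\psi$.

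In case (b) we take $\chi(s)=s\psi'(s)$. Being convex, $\chi$ has a limit in $(-\infty,\infty]$ at $0$. This limit is zero because $\chi(s)/s=\psi'(s)$ is integrable there. So \eqref{repchi} applies, and we divide it by $s$ and integrate.

In both cases we arrive at
\begin{equation}\label{rep}
\psi(s)=cs+\int_{(1,\infty)}b_\tau(s)\,d\kappa(\tau)-\int_{(0,1]}\big(s-b_\tau(s)\big)d\kappa(\tau).
\end{equation}
Here $c\in\R$, and $\kappa=d\chi'$ is a locally finite nonnegative measure on $(0,\infty)$. The function $b_\tau$ is $h_\tau$ in case (a) and $k_\tau$ in case (b). Theorem \ref{thm2} with \eqref{plane} in case (a), and Proposition \ref{prop-k} in case (b), show that
\[
\delta(\tau):=J_{b_\tau}(u,v)-N_{b_\tau}(M)\ge0\qquad\text{for all }\tau>0.
\]

We have $N_{b_\tau}(M)=0$ for $\tau\ge M/c_n^2$, so $\int_{(1,\infty)}N_{b_\tau}(M)\,d\kappa$ is finite. Since $N_\psi(M)$ is finite, \eqref{rep} and Tonelli's theorem give
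\[
\int_{(0,1]}\big(M-J_{b_\tau}(u,v)\big)d\kappa\le\int_{(0,1]}\big(M-N_{b_\tau}(M)\big)d\kappa<\infty.
\]
Thus the negative part of the integrand of $J_\psi(u,v)$ is integrable, and
\begin{equation}\label{deficit}
J_\psi(u,v)-N_\psi(M)=\int_0^\infty\delta(\tau)\,d\kappa(\tau)\ge0.
\end{equation}
This proves \eqref{main}.

\subsection{Extremal functions}
The functions \eqref{bubble} give equality by Lemma \ref{lm-bubble}. Conversely, suppose that equality holds, under the strict convexity assumption of Theorem \ref{thm1}. Then every open interval has positive $\kappa$-measure. The function $\delta$ is continuous by dominated convergence, since the integrand of $J_{b_\tau}(u,v)$ is at most $u(x)v(y)$. So \eqref{deficit} forces $\delta\equiv0$.

The function $-s^{3/4}$ is admissible and satisfies (b), so it has a representation \eqref{rep} for either choice of $b_\tau$. Applying \eqref{deficit} to it, we find
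\[
\iint u(x)^{3/4}|x-y|^{-n/2}v(y)^{3/4}\,dx\,dy=N^*(n,n/2)\,\|u^{3/4}\|_{L^{4/3}}\|v^{3/4}\|_{L^{4/3}}.
\]
This is equality in the sharp HLS inequality with $\alpha=n/2$. By Lieb's theorem (\cite{Lieb}, \cite[Theorem 4.3]{LL}), both $u^{3/4}$ and $v^{3/4}$ are multiples of the same function $(|x-x_0|^2+d^2)^{-3n/4}$. Hence $u,v$ have the form \eqref{bubble}.

\subsection{A counterexample in dimension one}
Let $n=1$. Take a smooth convex $\psi$ which vanishes near $0$ and whose second derivative is nontrivial and compactly supported in $(0,2)$. In \eqref{sphere} take
\[
F(\theta)=G(\theta)=1+\varepsilon\cos2\theta,\qquad\theta\in[0,2\pi].
\]
Then $M=4\pi^2$ for every small $\varepsilon$. With $\ell(t)=2-2\cos t$, the value of $J_\psi$ is
\[
j(\varepsilon)=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{\psi\big(F(\theta)F(\theta+t)\ell(t)\big)}{\ell(t)}\,d\theta\,dt,\qquad j(0)=N_\psi(M).
\]
The integrand vanishes where $\ell$ is small, so $j$ is smooth. Expanding in $\varepsilon$ and integrating in $\theta$ gives $j'(0)=0$ and
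\[
\tfrac12j''(0)=\pi\int_0^{2\pi}\big[\psi'(\ell)\cos2t+\psi''(\ell)\,\ell\,(1+\cos2t)\big]dt.
\]
Integration by parts replaces the first term in the bracket by $-2\psi''(\ell)\sin^2t\cos t$. Hence
\[
\tfrac12j''(0)=-2\pi\int_0^{2\pi}\psi''(2-2\cos t)\,\cos t\,(1-\cos t)^2\,dt.
\]
This is negative, because $\cos t>0$ wherever $\psi''(2-2\cos t)\ne0$. So $j(\varepsilon)<N_\psi(M)$ for small $\varepsilon\ne0$. The proof of Theorem \ref{thm1} is complete. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Let $\sigma=1-e^{-1}$. The tangent line of $k_\tau$ at $s=e\tau$ is $\sigma s-\tau$, so $k_\tau(s)\ge h_\tau(\sigma s)$. By Proposition \ref{prop-k},
\[
J_{h_\tau}(u,v)\ge J_{k_\tau}(u,v)\ge N_{k_\tau}(M)\ge N_{h_\tau}(\sigma M).
\]
An admissible $\psi\ge0$ can be written as $\psi(s)=\psi'(0)s+\int_{(0,\infty)}h_\tau(s)\,d\psi'(\tau)$ with $\psi'(0)\ge0$. Integration in $\tau$ gives the claim.

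(ii) Apply \eqref{deficit}, in case (b), to $\psi(s)=s^r/(r^2(r-1))$ if $r\ne1$, and to $\psi(s)=s\log s$ if $r=1$. In each case $d\kappa=\tau^{r-2}d\tau$. Therefore
\[
D(r)=\int_0^\infty\big(J_{k_\tau}(u,v)-N_{k_\tau}(M)\big)\,\tau^{r-2}\,d\tau.
\]
The first factor is nonnegative and independent of $r$. Logarithmic convexity follows from H\"older's inequality. \qed

\end{document}
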